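\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\d{\mathrm d}
\def\h{\mathfrak h}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\U{\mathscr U}
\def\Hrond{\mathscr H}
\def\Sp{\mathfrak S}
\def\Rem{\mathsf{Rem}}
\def\ltwo{\mathsf L^2}
\def\linf{\mathsf L^\infty}
\def\e{\mathop{\mathrm e}\nolimits}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

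\title{Wave operators modulo compact operators and Levinson's theorem for the Laplacian
in a half-space with a periodic boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Laplacian in a half-plane with a bounded periodic Robin coefficient $V$, we show
that the remainder in the Richard--Tiedra de Aldecoa formula for the wave operators is
compact if and only if $V$ is constant or has positive mean. We find the asymptotics of
its singular values when it is compact, and its form modulo compact operators when it is
not. We also prove a Levinson's theorem with infinitely many thresholds and a formula for
the density of surface states. In higher dimensions, the remainder is compact only for
constant $V$.
\end{abstract}

\section{Introduction}\label{Intro}

This paper settles the question of the size of the remainder in the formula for the wave
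operators obtained by S.~Richard and R.~Tiedra de Aldecoa \cite{RT} for the Laplacian in
a half-space with a periodic boundary condition, a model due to R.~L.~Frank and
R.~G.~Shterenberg \cite{Fra03,Fra06,FS04}. It also establishes the two relations which
motivated that formula: one between bound states and the scattering matrix, and one
between surface states and the scattering matrix.

Let $V\in\linf(\R;\R)$ be $2\pi$-periodic, with Fourier coefficients
$V_j:=\frac1{2\pi}\int_{-\pi}^\pi\e^{-ij\theta}V(\theta)\,\d\theta$. Let $H^V$ be the
Laplacian on $\R\times\R_+$ with boundary condition $\partial_2\varphi=V\varphi$. The pair
$\{H^0,H^V\}$ decomposes into pairs $\{H^0_k,H^V_k\}$, $k\in[-1/2,1/2]$, with wave operators
$W_{k,\pm}$, scattering operator $S_k$ and threshold set
$\tau_k:=\{(n+k)^2\mid n\in\Z\}$. The formula of \cite{RT} is
\begin{equation}\label{eq_Rem}
W_{k,-}-1=\big(1\otimes R(A_+)\big)(S_k-1)+\Rem_k,\qquad
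R(x):=\tfrac12\big(1+\tanh(\pi x)+i\cosh(\pi x)^{-1}\big),
\end{equation}
where $A_+$ generates the dilations of $\R_+$. It is shown there that $\Rem_k$ is an
infinite matrix with Hilbert-Schmidt entries, that it tends strongly to $0$ along the free
evolution, and that it is zero for constant $V$. In \cite[Sec.~1]{RT}, $\Rem_k$ is expected
to be compact under stronger assumptions, for instance for trigonometric polynomials.

We prove that regularity plays no role in this question. For every bounded $V$ and every
$k$,
$$
\Rem_k\hbox{ is compact}\quad\Longleftrightarrow\quad V\hbox{ is constant or }V_0>0
$$
(Corollary \ref{cor_compact}). Thus the expectation fails for $V(\theta)=\cos\theta$, but
holds for all bounded $V$ of positive mean. Theorem \ref{thm_main} is more precise. If $V$
is not constant and $V_0>0$, the singular values of $\Rem_k$ satisfy
\begin{equation}\label{eq_asymp}
\lim_{j\to\infty}j^{1/4}s_j(\Rem_k)
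=\Big(\frac3{\pi^2}-\frac14\Big)^{1/4}\Big(\frac{c_V}{V_0}\Big)^{1/2},
\qquad c_V:=\sum_{j\ge1}j^{-1/2}|V_j|^2.
\end{equation}
If $V$ is not constant and $V_0\le0$, we give the explicit term which has to be added to
the leading term of \eqref{eq_Rem} in order to get a compact remainder. The essential norm
of this term is $1$ for $V_0<0$, and is bounded below by a universal positive constant for
$V_0=0$. The appendix answers the compactness question in all the other dimensions.

The failure of compactness does not prevent a Levinson's theorem. For non-constant $V$, we
show in Section \ref{sec_spectral} that the number $N_k$ of eigenvalues of $H^V_k$,
embedded ones included, is bounded uniformly in $k$. Setting
\begin{equation}\label{eq_Phi}
\Phi_k(\Lambda):=\frac1{2\pi i}\int_{k^2}^\Lambda
\tr\big(S_k(\lambda)^*S_k'(\lambda)\big)\,\d\lambda,
\end{equation}
we prove in Section \ref{sec_Lev} that
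$$
N_k=-V_0+\lim_{\substack{\Lambda\to\infty\\\dist(\Lambda,\tau_k)\to\infty}}
\Big(\frac12\sum_{t\in\tau_k,\,t<\Lambda}\nu_t-\Phi_k(\Lambda)\Big),\qquad
\varrho_{\rm sur}=-V_0+\lim_{\Lambda\to\infty}
\Big(\sqrt\Lambda-\int_{-1/2}^{1/2}\Phi_k(\Lambda)\,\d k\Big).
$$
Here $\nu_t\in\{0,1,2\}$ is read off from the scattering matrix at the threshold $t$, and
$\varrho_{\rm sur}$ is the number of surface states of $H^V$ per period. No genericity
assumption is made.

The closest results obtained since \cite{RT} concern the discrete version of the model,
which has finitely many channels. For it, the remainder is compact outside one exceptional
case \cite{NRT}, and Levinson's theorems with corrections at embedded thresholds have been
proved by $C^*$-algebraic methods \cite{APRR,NPR}. The identification of the density of
surface states with a total time delay is due, for lattice operators, to H.~Schulz-Baldes
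\cite{SB16}. The non-compactness found here, the asymptotics \eqref{eq_asymp} and the term
$-V_0$ all come from high energies, and so have no counterpart in these works. The first two
are caused by resonances close to the high thresholds. That such resonances are governed by
the average of the potential was shown by T.~J.~Christiansen \cite{Chr} for Schr\"odinger
operators on cylinders. For Weyl asymptotics of the scattering phase on manifolds with
cylindrical ends, see \cite{CZ95,Par95}. Our proof of Levinson's theorem uses the classical
method of perturbation determinants \cite[Ch.~8]{Yaf92}; we do not construct a
$K$-theoretic framework for it.

\section{The model}\label{sec_model}

In this section, we fix the notation and state what we use from \cite{Fra03,RT}. Except in
the appendix, $V\in\linf(\R;\R)$ is $2\pi$-periodic. Scalar products are linear in the
second argument, and $\Sp_q$ is the Schatten class with norm $\|\cdot\|_q$.

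\subsection{Fibered operators}

Let $\T:=(-\pi,\pi)$, $\Pi:=\T\times\R_+$, $\h:=\ltwo(\T)$ and
$e_n(\theta):=(2\pi)^{-1/2}\e^{in\theta}$. We write $\P_n$ for the projection on $\C e_n$,
and $f_n:=\langle e_n,f\rangle$. The operator $H^V_k$ in $\ltwo(\Pi)=\h\otimes\ltwo(\R_+)$
is defined by the quadratic form
$$
h^V_k[\varphi]:=\int_\Pi\big(|(-i\partial_\theta+k)\varphi|^2+|\partial_x\varphi|^2\big)
\,\d\theta\,\d x+\int_\T V(\theta)|\varphi(\theta,0)|^2\,\d\theta
$$
on the $\theta$-periodic functions of the first Sobolev space. The wave operators
$W_{k,\pm}$, strong limits of $\e^{isH^V_k}\e^{-isH^0_k}$ as $s\to\pm\infty$, exist and are
complete, and $H^V_k$ has no singular continuous spectrum \cite{Fra03,FS04}. So
$S_k:=W_{k,+}^*W_{k,-}$ is unitary, and $1-W_{k,\pm}W_{k,\pm}^*$ is the projection on the
bound states of $H^V_k$. The Gelfand transform
$(\G\varphi)(k,\theta,x):=\sum_n\e^{-ik(\theta+2\pi n)}\varphi(\theta+2\pi n,x)$ turns $H^V$
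and the wave operators $W_\pm$ of $\{H^0,H^V\}$ into the direct integrals of the $H^V_k$ and
of the $W_{k,\pm}$ \cite[Sec.~2]{Fra03}.

We often omit the index $k$, and write $\lambda_n:=(n+k)^2$. For $t\in\R$ we set
$P_t:=\sum_{\lambda_n=t}\P_n$, a projection of rank $d_t\in\{0,1,2\}$. The space of open
channels at energy $\lambda$ is $\h(\lambda):={\rm span}\{e_n\mid\lambda_n<\lambda\}$. The
operator $H^0_k$ is diagonalised by the unitary map
$\U_k:\ltwo(\Pi)\to\Hrond_k:=\int^\oplus_{(k^2,\infty)}\h(\lambda)\,\d\lambda$ given by
$$
\P_n(\U_k\varphi)(\lambda):=\pi^{-1/2}(\lambda-\lambda_n)^{-1/4}
\int_0^\infty\cos\big(x\sqrt{\lambda-\lambda_n}\big)\,\P_n\varphi(\,\cdot\,,x)\,\d x,
\quad\lambda>\lambda_n.
$$

\subsection{Stationary formulas}

For $z\in\C_+:=\{\im z>0\}$, let $\kappa_n(z):=\sqrt{\lambda_n-z}$ (principal branch), and
extend $\kappa_n$ continuously to $\overline{\C_+}$. On the periodic Sobolev space
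$\h^1\subset\h$ of order one, we define
$$
K(z):=\sum_n\kappa_n(z)\P_n\qquad\hbox{and}\qquad D(z):=K(z)+V.
$$
For $\lambda\in\R$ we set $p(\lambda):=\sum_{\lambda_n<\lambda}(\lambda-\lambda_n)^{1/2}\P_n$,
so that $K(\lambda)=-ip(\lambda)$ on $\h(\lambda)$. Negative powers of $p(\lambda)$ are
taken on $\h(\lambda)$ and extended by $0$.

The operator $D(z)$ has compact resolvent, hence is boundedly invertible as soon as it is
injective. For $z\in\C_+$ one has $\im\kappa_n(z)<0$ for all $n$. Therefore $D(z)^{-1}$ exists
and is analytic in $\C_+$, with $\im D(z)^{-1}>0$. For $\lambda\in\R$ one has
$D(\lambda)^*=D(\lambda)+2ip(\lambda)$, which gives
\begin{equation}\label{eq_diss}
\ker D(\lambda)=\ker D(\lambda)^*\subset\h(\lambda)^\bot,\qquad
\im D^{-1}=D^{-1}p\,(D^{-1})^*,
\end{equation}
the second relation holding whenever $D=D(\lambda)$ is invertible. Finally,
\begin{equation}\label{eq_Dbound}
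\|D(z)^{-1}\|\le2\dist(z,\tau_k)^{-1/2}\quad\hbox{if}\quad
\dist(z,\tau_k)\ge L_0:=1+4\|V\|_\infty^2.
\end{equation}

The following statement gathers Eq.~(4.2), Section 5.2 and Corollary 5.7 of \cite{RT}. The
operator written $v\,\mathsf M_k(\lambda,0)v$ there is
$T(\lambda):=\big(1+VK(\lambda)^{-1}\big)^{-1}V$.

\begin{Theorem}[\cite{RT}]\label{thm_RT}
For $\lambda\in(k^2,\infty)\setminus\big(\tau_k\cup\sigma_{\rm p}(H^V_k)\big)$, the
scattering matrix in $\h(\lambda)$ is
$S_k(\lambda)=1-2ip(\lambda)^{-1/2}T(\lambda)p(\lambda)^{-1/2}$. The operator $\Rem_k$
defined by \eqref{eq_Rem} satisfies
$$
\P_n\big(\U_k\Rem_k\U_k^*\xi\big)(\mu)=-\frac1\pi\int_{k^2}^{\lambda_n}
\frac{(\mu-\lambda_n)^{-1/4}}{\mu-\lambda}\,\P_nT(\lambda)p(\lambda)^{-1/2}\xi(\lambda)
\,\d\lambda,\quad\mu>\lambda_n,
$$
and $(\P_n\otimes1)\Rem_k\in\Sp_2$ for each $n$. If $V$ is constant, then $\Rem_k=0$.
\end{Theorem}

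Since $T=K-KD^{-1}K$ on $\h^1$, we have in $\h(\lambda)$
\begin{equation}\label{eq_S}
S_k(\lambda)=-1-2ip^{1/2}D^{-1}p^{1/2},
\end{equation}
and $\P_nTp^{-1/2}=i\kappa_n\P_nD^{-1}p^{1/2}$ for $\lambda<\lambda_n$. Using
$\int_0^\infty\cos(xy)\e^{-\kappa x}\d x=\kappa/(\kappa^2+y^2)$, we find that
$\Q:=\Rem_k\U_k^*$ is given by
\begin{equation}\label{eq_Q}
\P_n(\Q\xi)(\,\cdot\,,x)=-i\pi^{-1/2}\int_{k^2}^{\lambda_n}\e^{-\kappa_n(\lambda)x}
\P_nD(\lambda)^{-1}p(\lambda)^{1/2}\xi(\lambda)\,\d\lambda.
\end{equation}

We shall also use the Schur-Feshbach formula in the following form.

\begin{Lemma}\label{lem_Fesh}
Let $z\in\overline{\C_+}\setminus\tau_k$ be such that $D=D(z)$ is invertible. Let $P$ be a
finite sum of distinct projections $\P_n$, set $G:=K^{-1}(1-P)$, and assume that
$\|V\|_\infty\|G\|\le1/2$. Set $T_P:=(1+VG)^{-1}V$ and $\Sigma:=PT_PP$. Then $K+\Sigma$ is
invertible in $P\h$, and
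$$
PD^{-1}=(K+\Sigma)^{-1}P(1-T_PG).
$$
In particular, $PD^{-1}P=(K+\Sigma)^{-1}$ in $P\h$.
\end{Lemma}

\begin{proof}
If $Df=g$, then $(1-P)f=G(g-Vf)$, and thus $Vf=T_P(Pf+Gg)$. Inserting this in
$KPf+PVf=Pg$, we get $(K+\Sigma)PD^{-1}=P(1-T_PG)$. As $GP=0$, this also shows that
$K+\Sigma$ is onto $P\h$.
\end{proof}

\section{Point spectrum of $\boldsymbol{H^V_k}$}\label{sec_spectral}

In this section, we show that a non-constant $V$ produces neither eigenvalues nor threshold
resonances at high energy. The reduction of the eigenvalue problem to the boundary and the
local finiteness of the point spectrum are known (see \cite{FS04}, which contains further
results on embedded eigenvalues, and \cite[Lemma~3.1]{RT}). We need a version which includes
the thresholds and is uniform in $k$. Eigenvalues are always counted with multiplicity.

\begin{Lemma}\label{lem_vp}
\begin{enumerate}
\item[(a)] For each $t\in\R$, the map $\psi\mapsto\psi(\,\cdot\,,0)$ is a bijection from
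$\ker(H^V_k-t)$ onto $\ker D(t)\cap\ker P_t$.
\item[(b)] Let $t\in\tau_k$, and let $t_-$ be the preceding threshold ($-\infty$ if there is
none). Then $H^V_k$ has at most $2\|V\|_\infty+2$ eigenvalues $\lambda$ with
$t_-\le\lambda<t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\psi=\sum_ne_n\otimes\psi_n$ be in the form domain, with boundary value $f$. The
equation $H^V_k\psi=t\psi$ means that $\psi_n''=(\lambda_n-t)\psi_n$ and $\psi_n'(0)=(Vf)_n$
for all $n$. Square integrability forces $\psi_n=0$ if $\lambda_n\le t$, and
$\psi_n(x)=f_n\e^{-\kappa_n(t)x}$ otherwise. So $P_tf=0$ and $\kappa_n(t)f_n=-(Vf)_n$ for
all $n$, that is, $f\in\h^1$ and $D(t)f=0$. Conversely, if $f\in\ker D(t)\cap\ker P_t$, then
$f_n=0$ for $\lambda_n\le t$ by \eqref{eq_diss}, and the same formulas define an element of
$\ker(H^V_k-t)$.

(b) Let $\psi\ne0$ be a linear combination of the corresponding eigenfunctions. Then
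$\psi_n=0$ for $\lambda_n<t$, and the inequality
$\int_0^\infty(|\eta'|^2+a^2|\eta|^2)\ge a|\eta(0)|^2$, $a\ge0$, gives
$$
0>h^V_k[\psi]-t\|\psi\|^2\ge\sum_{\lambda_n\ge t}\big(\kappa_n(t)-\|V\|_\infty\big)|f_n|^2.
$$
So $f_n\ne0$ for some $n$ with $\sqrt t\le|n+k|<\sqrt t+\|V\|_\infty$. There are at most
$2\|V\|_\infty+2$ such integers.
\end{proof}

\begin{Proposition}\label{prop_finite}
Assume that $V$ is not constant. Then there is $\Lambda_V>0$ such that $D(\lambda)$ is
invertible for all $\lambda\ge\Lambda_V$ and all $k$. In particular, the number $N_k$ of
eigenvalues of $H^V_k$ is bounded uniformly in $k$, and $W_{k,\pm}$ is Fredholm with
$\ind W_{k,\pm}=-N_k$.
\end{Proposition}

\begin{proof}
Fix $j\ge1$ with $V_j\ne0$. Let $\lambda=r^2$ with $r>j$, and suppose that $D(\lambda)f=0$
with $\|f\|=1$. By \eqref{eq_diss}, one has $f_n=0$, and hence $(Vf)_n=0$, whenever
$|n+k|<r$. Let $n_+$ be the smallest integer with $n_++k\ge r$, and $n_-$ the largest integer
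with $n_-+k\le-r$. For $n\notin[n_-,n_+]$ one has $\kappa_n(\lambda)^2\ge2r$. Since
$\|Kf\|\le\|V\|_\infty$, it follows that
$$
f=ae_{n_+}+be_{n_-}+\O(r^{-1/2}),\qquad|a|^2+|b|^2=1+\O(r^{-1}).
$$
The equations $(Vf)_{n_+-j}=0=(Vf)_{n_-+j}$ now read
$$
aV_{-j}+bV_{n_+-n_--j}=\O(r^{-1/2}),\qquad bV_j+aV_{n_--n_++j}=\O(r^{-1/2}),
$$
with constants depending only on $\|V\|_\infty$. Since $n_+-n_-\ge2r$, $|V_{-j}|=|V_j|>0$ and
$V_m\to0$ as $|m|\to\infty$, this is impossible for $r$ larger than a constant depending only
on $V$. The other claims follow from Lemma \ref{lem_vp}.
\end{proof}

\begin{Corollary}\label{cor_generic}
Assume that $V$ is not constant. Then, for all but countably many $k$, the operator $D(t)$ is
invertible for every $t\in\tau_k$.
\end{Corollary}

\begin{proof}
Let $s:=n+k>0$. Conjugation by $\e^{in\theta}$ turns $D(\lambda_n)$ into
$$
\mathsf D(s):=\sum_j\sqrt{j(j+2s)}\,\P_j+V,
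$$
where the roots are the boundary values of the principal roots from the quadrant
$\{\re s>0,\im s>0\}$. These roots continue analytically to the connected open set obtained by
removing from $\{\re s>0\}$ the half-lines $\ell/2-i[0,\infty)$, $\ell=1,2,\dots$ On this
set, $\sqrt{j(j+2s)}-|j|$ is locally bounded uniformly in $j$. So
$\mathsf D(s)\sum_j(1+|j|)^{-1}\P_j-1$ is an analytic family of compact operators. By
Proposition \ref{prop_finite}, $\mathsf D(s)$ is invertible for large real $s$. By the
analytic Fredholm theorem, it is invertible for all but countably many $s>0$. The case $s<0$
follows by the reflection $\theta\mapsto-\theta$.
\end{proof}

\section{Scattering matrix and Levinson's theorem}\label{sec_Lev}

In this section, we count the eigenvalues of $H^V_k$ by means of a determinant. We use
standard properties of $\det$ and of the regularised determinant $\det_2$
\cite[Ch.~IV]{GK}.

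Set $G_0:=K(-L_0)^{-1}$ and $B_0:=(1+VG_0)^{-1}$. Since
$\kappa_n(z)^{-1}-\kappa_n(-L_0)^{-1}=\O(|n|^{-3})$, the function
$$
\Delta(z):=\det\big(B_0(1+VK(z)^{-1})\big),\quad z\in\overline{\C_+}\setminus\tau_k,
$$
is well defined and continuous. It is analytic and has no zero in $\C_+$. If $G$ is diagonal
in the basis $\{e_n\}$ and $G-G_0\in\Sp_1$, then
\begin{equation}\label{eq_det2}
\det\big(B_0(1+VG)\big)=\frac{\det_2(1+VG)}{\det_2(1+VG_0)}\,\e^{V_0\tr(G-G_0)}.
\end{equation}
As $\det_2(1+G^*V)=\det_2(1+VG^*)$, replacing $G$ by $G^*$ conjugates this expression. So
$\Delta$ is real on $(-\infty,k^2)$. Moreover $(K^{-1})^*=K^{-1}-2ip^{-1}$ for real energies,
which gives the Birman-Krein type formula
\begin{equation}\label{eq_BK}
\overline{\Delta(\lambda)}\big/\Delta(\lambda)=\det\big(1-2iTp^{-1}\big)=\det S_k(\lambda),
\quad\lambda\in(k^2,\infty)\setminus\big(\tau_k\cup\sigma_{\rm p}(H^V_k)\big).
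\end{equation}

\subsection{Behaviour at thresholds and eigenvalues}

For $t\in\R$, we set
$$
m_t:=\dim\ker(H^V_k-t),\qquad h_t:=\dim P_t\ker D(t),\qquad\nu_t:=d_t-h_t.
$$
Thus $h_t$ is the number of threshold resonances at $t$, and $\nu_t=0$ if $t\notin\tau_k$.
As in \cite{JN01,RT}, we write $z=t-\kappa^2$ with $\re\kappa\ge0\ge\im\kappa$. For our
purpose, the iterated inversions of these papers can be replaced by a single rescaling.

\begin{Lemma}\label{lem_local}
For each $t\in\R$ one has $\Delta(t-\kappa^2)=\kappa^{2m_t-\nu_t}g(\kappa)$, with $g$
analytic near $0$ and $g(0)\ne0$. If $t\in\tau_k$, the limit
$\mathsf s_t:=\lim_{\lambda\searrow t}P_tS_k(\lambda)P_t$ is equal to $1$ on $P_t\ker D(t)$
and to $-1$ on its orthogonal complement in $P_t\h$. In particular,
$\nu_t=\frac12\tr(P_t-\mathsf s_t)$.
\end{Lemma}

\begin{proof}
With an error measured in operator norm, we have
$$
D:=D(t-\kappa^2)=D(t)+\kappa P_t+\kappa^2B+\O(\kappa^4),\qquad
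B:=\frac12\sum_{\lambda_n\ne t}\kappa_n(t)^{-1}\P_n.
$$
Let $F_0$ be the orthogonal projection on $\ker D(t)\cap\ker P_t$, and $F_1$ the one on its
orthogonal complement in $\ker D(t)$. Their ranks are $m_t$ (by Lemma \ref{lem_vp}) and $h_t$.
Set
$$
L:=(1-F_0-F_1)+\kappa^{-1/2}F_1+\kappa^{-1}F_0.
$$
Then $LD(t)L=D(t)$ by \eqref{eq_diss}. As $\kappa\to0$, one has $\kappa L\to F_0$,
$\kappa^{1/2}P_tL\to P_tF_1$ and $\kappa^{1/2}LP_t\to F_1P_t$. Therefore
$$
\|LDL-\widetilde D\|\to0,\qquad\widetilde D:=D(t)+F_1P_tF_1+F_0BF_0.
$$
The three summands of $\widetilde D$ act in the mutually orthogonal spaces
$(\ker D(t))^\bot$, $F_1\h$ and $F_0\h$, and are injective there. For the last one, this is
because the elements of $F_0\h$ only have components with $\lambda_n>t$, for which
$\kappa_n(t)>0$. So $\widetilde D$ is invertible, and
$$
\kappa P_tD^{-1}P_t=\kappa P_tL(LDL)^{-1}LP_t\to P_tF_1(F_1P_tF_1)^{-1}F_1P_t.
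$$
The limit is the orthogonal projection on $P_t\ker D(t)$. For $\lambda>t$ and
$\kappa=-i\sqrt{\lambda-t}$, formula \eqref{eq_S} gives
$P_tS_k(\lambda)P_t=-P_t+2\kappa P_tD^{-1}P_t$. This proves the claim on $\mathsf s_t$.

Now let $\widetilde K:=K(t-\kappa^2)(1-P_t)+P_t$. The operator $B_0D\widetilde K^{-1}-1$ is
analytic near $\kappa=0$ with values in $\Sp_1$, and
$\det(B_0D\widetilde K^{-1})=\kappa^{d_t}\Delta(t-\kappa^2)$. In the identity
$$
B_0LDL\widetilde K^{-1}
=\big(B_0LB_0^{-1}\big)\big(B_0D\widetilde K^{-1}\big)\big(\widetilde KL\widetilde K^{-1}\big),
$$
both outer factors are finite-rank perturbations of $1$ with determinant
$\kappa^{-m_t-h_t/2}$. Since $LDL-D$ has bounded rank and converges in norm, it converges in
$\Sp_1$. Hence $\kappa^{\nu_t-2m_t}\Delta(t-\kappa^2)$ tends to
$\det\big(B_0\widetilde D\widetilde K^{-1}|_{\kappa=0}\big)\ne0$.
\end{proof}

By \eqref{eq_BK} and Lemma \ref{lem_local}, the integrand in \eqref{eq_Phi} is
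$\O(|\lambda-t|^{-1/2})$ near each threshold or eigenvalue $t$. So $\Phi_k(\Lambda)$ is well
defined.

\subsection{Behaviour at high energy}

For large $\Lambda\notin\tau_k\cup\sigma_{\rm p}(H^V_k)$, let $\vartheta_k(\Lambda)$ be the
variation of $\arg\Delta$ along the upper semicircle $|z|=\Lambda$, oriented from $-\Lambda$
to $\Lambda$.

\begin{Lemma}\label{lem_circle}
The function $\vartheta_k(\Lambda)$ is bounded uniformly in $k$ and in large $\Lambda$.
Moreover, $\vartheta_k(\Lambda)\to\pi V_0$, uniformly in $k$, when $\Lambda\to\infty$ and
$\dist(\Lambda,\tau_k)\to\infty$.
\end{Lemma}

\begin{proof}
Let $r:=\sqrt\Lambda$, and let $P$ be the sum of the (at most two) $\P_n$ with
$\big||n+k|-r\big|<1/2$. On the semicircle one has $|\lambda_n-z|\ge|\lambda_n-\Lambda|$, so
$G(z):=K(z)^{-1}(1-P)$ satisfies $\|G(z)\|_2^2=\O(r^{-1}\ln r)$ uniformly in $z$ and $k$.
With the notation of Lemma \ref{lem_Fesh},
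$$
\Delta=\det\big(B_0(1+VG)\big)\cdot{\det}_{P\h}\big(1+\Sigma K^{-1}\big).
$$
By \eqref{eq_det2}, the variation of the argument of the first factor is
$$
o(1)+V_0\sum_{|n+k|\le r-1/2}\big(r^2-(n+k)^2\big)^{-1/2}=\pi V_0+o(1),
$$
as one sees by comparing the sum with $\int_{-r}^r(r^2-y^2)^{-1/2}\d y$. The second factor
tends uniformly to $1$ if $\dist(\Lambda,\tau_k)\to\infty$, because
$\|\Sigma K^{-1}\|\le2\|V\|_\infty\dist(\Lambda,\tau_k)^{-1/2}$. In general, it equals
$\det_{P\h}(K+\Sigma)/\det_{P\h}K$. For $z\in\C_+$, the matrices $K$ and
$K+\Sigma=(PD^{-1}P)^{-1}$ in $P\h$ have negative imaginary part, so their eigenvalues lie in
the lower half-plane. The argument of each determinant thus varies by at most $2\pi$.
\end{proof}

\subsection{Bound states and surface states}

\begin{Theorem}\label{thm_Lev}
Assume that $V\in\linf(\R;\R)$ is $2\pi$-periodic and not constant. Then, for every $k$,
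$$
N_k=-\ind W_{k,\pm}
=-V_0+\lim_{\substack{\Lambda\to\infty\\\dist(\Lambda,\tau_k)\to\infty}}
\Big(\frac12\sum_{t\in\tau_k,\,t<\Lambda}\nu_t-\Phi_k(\Lambda)\Big).
$$
\end{Theorem}

\begin{proof}
Take $\Lambda>\Lambda_V$ large and not in $\tau_k$. Since $\Delta$ has no zero in $\C_+$, we
can deform the semicircle into the segment $[-\Lambda,\Lambda]$, with small upper indentations
at the thresholds and eigenvalues. Along the indentation at $t$, $\arg\kappa$ goes from $0$ to
$-\pi/2$. By Lemma \ref{lem_local}, its contribution tends to $-\frac\pi2(2m_t-\nu_t)$. By
\eqref{eq_BK}, the contribution of the rest of the segment tends to $-\pi\Phi_k(\Lambda)$.
Thus
\begin{equation}\label{eq_exact}
N_k=\frac12\sum_{t\in\tau_k,\,t<\Lambda}\nu_t-\Phi_k(\Lambda)-\frac1\pi\vartheta_k(\Lambda),
\end{equation}
and Lemma \ref{lem_circle} concludes the proof.
\end{proof}

\begin{Remark}
As $x$ runs over $\R$, $1-2R(x)$ runs over the lower unit semicircle from $1$ to $-1$. So
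$-\nu_t/2$ is the partial winding number of
$x\mapsto\det_{P_t\h}\big(1+R(x)(\mathsf s_t-1)\big)$, as in the discrete case
\cite{APRR,NPR}. The theorem says that $\ind W_{k,\pm}$ is the sum of $V_0$ and of the total
winding of the scattering matrix and of these threshold paths.
\end{Remark}

The projection on the surface states of $H^V$ is $P_{\rm sur}:=1-W_\pm W_\pm^*$. Their number
per period is $\varrho_{\rm sur}:=\tr(\chi_\Pi P_{\rm sur}\chi_\Pi)$, with $\chi_\Pi$ the
characteristic function of $\Pi$.

\begin{Corollary}\label{cor_sur}
Assume that $V\in\linf(\R;\R)$ is $2\pi$-periodic and not constant. Then $H^VP_{\rm sur}$ is
bounded, $\varrho_{\rm sur}$ is finite, and
$$
\varrho_{\rm sur}=-V_0+\lim_{\Lambda\to\infty}
\Big(\sqrt\Lambda-\int_{-1/2}^{1/2}\Phi_k(\Lambda)\,\d k\Big).
$$
\end{Corollary}

\begin{proof}
For $\varphi$ supported in $\Pi$ one has $(\G\varphi)(k)=\e^{-ik\theta}\varphi$. Summing over
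an orthonormal basis of $\ltwo(\Pi)$, we get $\varrho_{\rm sur}=\int_{-1/2}^{1/2}N_k\,\d k$.
So the first two claims follow from Proposition \ref{prop_finite}.

We now integrate \eqref{eq_exact} over $k$; note that $k\mapsto\vartheta_k(\Lambda)$ is
continuous except at the finitely many $k$ with $\Lambda\in\tau_k$. By Corollary
\ref{cor_generic}, for a.e. $k$ one has
$\sum_{t<\Lambda}\nu_t=\#\{n\mid|n+k|<\sqrt\Lambda\}$, whose integral is $2\sqrt\Lambda$. The
set of $k$ with $\dist(\Lambda,\tau_k)\le\Lambda^{1/4}$ has measure $\O(\Lambda^{-1/4})$.
Hence $\int\vartheta_k(\Lambda)\,\d k\to\pi V_0$ by the two parts of Lemma \ref{lem_circle}.
\end{proof}

\section{Structure of the remainder term}\label{sec_rem}

In this section, we analyse the operator $\Q$ of \eqref{eq_Q}. The function $V$ is not
constant, so that $c_V>0$. The value $k$ is fixed, and the constants $c,C>0$ may depend on $k$
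and $V$.

Distinct values of $|n+k|$ are at distance at least $c$ from each other. So the $j$-th
threshold above or below $t\in\tau_k$ is at distance at least $cj\sqrt t$ from $t$. We set
$$
J_t:=(t-t^{3/8},t),\quad t\in\tau_k,~t\ge t_*,
$$
with $t_*$ so large that $t_*^{3/8}\ge2L_0$ and that these intervals contain no threshold and
no eigenvalue. They are then disjoint. From now on, $t$ runs over $\tau_k\cap[t_*,\infty)$. We
write
\begin{equation}\label{eq_split}
\Q=\sum_t\Q_t+\Q^{\rm far},\qquad\Q_t:=(P_t\otimes1)\,\Q\,\chi_{J_t}.
\end{equation}
The operators $\Q_t$ have mutually orthogonal initial spaces and mutually orthogonal ranges,
so their sum converges strongly.

\subsection{Remainder term: the non-resonant part}

\begin{Proposition}\label{prop_far}
The operator $\Q^{\rm far}$ belongs to $\Sp_4$.
\end{Proposition}

\begin{proof}
(i) We call $(\P_n\otimes1)\Q^{\rm far}$ the $n$-th row. The finitely many rows with
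$\lambda_n<t_*$ are Hilbert-Schmidt by Theorem \ref{thm_RT}, and we discard them. For
$\lambda<\lambda_n$, the relation $\P_nDD^{-1}p^{1/2}=0$ gives
$\P_nD^{-1}p^{1/2}=-\kappa_n^{-1}\P_nVD^{-1}p^{1/2}$. So the other rows are
\begin{equation}\label{eq_row}
\xi\mapsto i\pi^{-1/2}\int_{I_n}\e^{-\kappa_nx}\kappa_n^{-1}\P_nVD^{-1}p^{1/2}\xi(\lambda)
\,\d\lambda,\qquad I_n:=\big(k^2,\lambda_n-\lambda_n^{3/8}\big).
\end{equation}
By \eqref{eq_diss}, the restriction of \eqref{eq_row} to a set of energies $I\subset I_n$ has
squared Hilbert-Schmidt norm
\begin{equation}\label{eq_HS}
\frac1{2\pi}\int_I(\lambda_n-\lambda)^{-3/2}\rho_n(\lambda)\,\d\lambda,\qquad
\rho_n(z):=\im\big\langle Ve_n,D(z)^{-1}Ve_n\big\rangle.
\end{equation}
The function $\rho_n$ is non-negative and harmonic in $\C_+$, so it dominates the Poisson
integral of its a.e. boundary values. Together with \eqref{eq_Dbound}, this gives
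\begin{equation}\label{eq_Herglotz}
\int_{a-L}^{a+L}\rho_n(\lambda)\,\d\lambda\le2\pi L\rho_n(a+iL)\le C\sqrt L,
\qquad a\in\R,~L\ge L_0.
\end{equation}

(ii) Let $\Omega:=\{\lambda\mid\dist(\lambda,\tau_k)<L_0\}$. If $\lambda\in I_n$ and
$|\lambda-t'|<L_0$ with $t'\in\tau_k$, then $t'<\lambda_n$ and
$\lambda_n-\lambda\ge(\lambda_n-t')/2$. So, for $I=I_n\cap\Omega$, the integral
\eqref{eq_HS} is at most
$$
C\sum_{t'\in\tau_k,\,t'<\lambda_n}(\lambda_n-t')^{-3/2}\le C|n+k|^{-3/2}.
$$
This is summable in $n$, and thus $\Q^{\rm far}\chi_\Omega\in\Sp_2$.

(iii) For $M=1,2,4,\dots$, let $Y_M$ be the sum of the rows of $\Q^{\rm far}(1-\chi_\Omega)$
with $M\le|n+k|<2M$. Splitting $I_n$ dyadically according to the size of $\lambda_n-\lambda$
and using \eqref{eq_Herglotz}, we bound \eqref{eq_HS} by
$C\sum_{j\ge0}(2^j\lambda_n^{3/8})^{-1}\le CM^{-3/4}$. Hence $\|Y_M\|_2^2\le CM^{1/4}$.

On the other hand, the Laplace transform has norm $\sqrt\pi$ in $\ltwo(\R_+)$. Taking
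$\kappa_n$ as the variable in \eqref{eq_row}, we obtain
$$
\|Y_M\xi\|^2\le2\sum_{M\le|n+k|<2M}\int_{I_n\setminus\Omega}\kappa_n^{-1}
\big\|\P_nVD^{-1}p^{1/2}\xi(\lambda)\big\|^2\,\d\lambda\le CM^{-3/8}\|\xi\|^2.
$$
Here we used that $\kappa_n\ge M^{3/8}$ on $I_n$, and that
$\|D^{-1}p^{1/2}\|^2\le\|D^{-1}\|\le2$ outside $\Omega$ by \eqref{eq_diss} and
\eqref{eq_Dbound}. It follows that $\|Y_M\|_4^4\le\|Y_M\|^2\|Y_M\|_2^2\le CM^{-1/8}$, so
$\sum_MY_M$ converges in $\Sp_4$.
\end{proof}

\subsection{Remainder term: the resonant part}

Just below a high threshold $t$, the channels in $P_t\h$ behave as if they had the complex
Robin coefficient
$$
w_t:=P_tVP_t-(1+i)\gamma_t\quad\hbox{in }P_t\h,\qquad\gamma_t:=c_V(4t)^{-1/4}.
$$
The operator $w_t$ is normal, and $\|(\kappa+w_t)^{-1}\|\le\gamma_t^{-1}$ for real $\kappa$.
If $\lambda_n=\lambda_{n'}=t$ with $n\ne n'$, then $2k\in\Z$ and $|n-n'|=2\sqrt t$. Therefore
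\begin{equation}\label{eq_PVP}
\|P_tVP_t-V_0P_t\|=
\begin{cases}
0&\hbox{if }2k\notin\Z,\\
|V_{2\sqrt t}|&\hbox{if }2k\in\Z,
\end{cases}
\end{equation}
and this tends to $0$ as $t\to\infty$. Below, the symbols $o$ and $\O$ refer to $t\to\infty$
and are uniform in $\lambda\in J_t$. We write $\kappa:=\sqrt{t-\lambda}$.

\begin{Lemma}\label{lem_self}
For $\lambda\in J_t$, the operator $G:=K(\lambda)^{-1}(1-P_t)$ satisfies
$\|p^{-1}\|\le\|G\|=\O(\gamma_t)$, and
$$
P_tVGVP_t=(1+i)\gamma_tP_t+o(\gamma_t),\qquad P_tVp^{-1}VP_t=\gamma_tP_t+o(\gamma_t).
$$
\end{Lemma}

\begin{proof}
Write $(4t)^{1/4}G=\sum_mg_m\P_m$. The numbers $g_m$ are uniformly bounded, because
$|\lambda_m-\lambda|\ge c\sqrt t$ if $\lambda_m\ne t$ and $t$ is large. Let $\lambda_n=t$. Then
$g_n=0$, and for fixed $j\ne0$ one has $\lambda_{n+j}-\lambda=2j(n+k)+\O(t^{3/8})$. So
$g_{n+j}$ tends to $|j|^{-1/2}$ if $j(n+k)>0$, and to $i|j|^{-1/2}$ if $j(n+k)<0$. By
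dominated convergence,
$$
(4t)^{1/4}\langle e_n,VGVe_n\rangle=\sum_j|V_j|^2g_{n+j}\to(1+i)c_V.
$$
If $\lambda_{n'}=t$ with $n'\ne n$, the corresponding off-diagonal entry is bounded by
$C\sum_j|V_j||V_{j+n-n'}|$. This tends to $0$, since $(V_j)\in\ell^2(\Z)$ and
$|n-n'|\to\infty$. The claims on $p^{-1}$ follow from $\im G=p^{-1}$.
\end{proof}

For a function $X(\lambda):\h(\lambda)\to P_t\h$ on $J_t$, we define
$\mathcal I_t(X):\Hrond_k\to\ltwo(\Pi)$ by
$$
\big(\mathcal I_t(X)\xi\big)(\,\cdot\,,x)
:=\pi^{-1/2}\int_{J_t}\e^{-\kappa x}X(\lambda)\xi(\lambda)\,\d\lambda.
$$
Let $E_\kappa$ be the orthogonal projection in $\ltwo(\R_+)$ on the function
$\e^{-\kappa x}$. Its kernel is $2\kappa\e^{-\kappa(x+y)}$, so that
\begin{equation}\label{eq_II}
\mathcal I_t(X)\mathcal I_t(X)^*=\frac1\pi\int_0^{t^{3/16}}XX^*\otimes E_\kappa\,\d\kappa.
\end{equation}
Our approximations for $\Q_t$ and $\Q_t\Q_t^*$ are
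\begin{equation}\label{eq_model}
\F_t:=-\mathcal I_t\big((\kappa+w_t)^{-1}P_tVp^{-1/2}\big)\qquad\hbox{and}\qquad
\Gamma_t:=\frac{\gamma_t}\pi\int_0^\infty|\kappa+w_t|^{-2}\otimes E_\kappa\,\d\kappa.
\end{equation}
In an eigenbasis of $P_tVP_t$, the entries of $\frac{\gamma_t}\pi|\kappa+w_t|^{-2}$ are
Poisson kernels of width $\gamma_t$. Since $\|w_t\|\le C$, we have
$c\gamma_t\le\tr\Gamma_t\le2$.

\begin{Proposition}\label{prop_near}
One has $\|\Q_t-\F_t\|_2^2=o(\tr\Gamma_t)$ and
$\|\Q_t\Q_t^*-\Gamma_t\|_1=o(\tr\Gamma_t)$.
\end{Proposition}

\begin{proof}
By \eqref{eq_Q}, $\Q_t=\mathcal I_t(X)$ with $X=-iP_tD^{-1}p^{1/2}$. For large $t$ we can apply
Lemma \ref{lem_Fesh} with $P=P_t$. Since $P_tp^{1/2}=0$ and $Gp^{1/2}=ip^{-1/2}$, it gives
$$
X=-(\kappa+\Sigma)^{-1}P_tT_Pp^{-1/2},\qquad T_P=V-VGV+\O(\gamma_t^2).
$$
By Lemma \ref{lem_self}, $\Sigma=w_t+o(\gamma_t)$. As
$\|(\kappa+w_t)^{-1}\|\le\gamma_t^{-1}$, we get
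$(\kappa+\Sigma)^{-1}=(\kappa+w_t)^{-1}(1+o(1))$. Hence
$$
X=-(\kappa+w_t)^{-1}Z,\qquad Z=P_tVp^{-1/2}+o(\gamma_t^{1/2}),\qquad
ZZ^*=\gamma_tP_t+o(\gamma_t).
$$
Both claims now follow from \eqref{eq_II}. Indeed, in each case the error terms contribute at
most $o(\gamma_t)\int_0^\infty\|(\kappa+w_t)^{-1}\|_2^2\,\d\kappa=o(\tr\Gamma_t)$, and the part
of $\Gamma_t$ with $\kappa>t^{3/16}$ has trace $\O(\gamma_tt^{-3/16})=o(\tr\Gamma_t)$.
\end{proof}

\subsection{Wave operators modulo compact operators}

We can now state the main result. Two positive trace class operators in $\ltwo(\R_+)$,
independent of $V$ and $k$, will appear:
$$
\Gamma^+:=\frac1\pi\int_0^\infty\frac{E_\kappa}{(\kappa+1)^2}\,\d\kappa
\qquad\hbox{and}\qquad
\Gamma^0:=\frac1\pi\int_0^\infty\frac{E_\kappa}{(\kappa-1)^2+1}\,\d\kappa.
$$
One has $\tr\Gamma^0=3/4$. With $a=\frac{\kappa-1}{\kappa+1}$ and
$b=\frac{\kappa'-1}{\kappa'+1}$, one has
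$\tr(E_\kappa E_{\kappa'})=\frac{4\kappa\kappa'}{(\kappa+\kappa')^2}
=\frac{(1-a^2)(1-b^2)}{(1-ab)^2}$. Expanding $(1-ab)^{-2}$ in a power series, we get
\begin{equation}\label{eq_const}
\|\Gamma^+\|_2^2=\frac1{4\pi^2}\int_{-1}^1\int_{-1}^1\frac{(1-a^2)(1-b^2)}{(1-ab)^2}\,\d a\,\d b
=\frac4{\pi^2}\sum_{\ell\ge0}\frac1{(2\ell+1)(2\ell+3)^2}=\frac3{\pi^2}-\frac14.
\end{equation}

\begin{Theorem}\label{thm_main}
Assume that $V\in\linf(\R;\R)$ is $2\pi$-periodic and not constant, and let
$k\in[-1/2,1/2]$. Then
\begin{equation}\label{eq_new}
W_{k,-}-1=\big(1\otimes R(A_+)\big)(S_k-1)+\sum_t\F_t\,\U_k+\mathcal K_k,
\end{equation}
with $\F_t$ given by \eqref{eq_model} and $\mathcal K_k$ compact. Moreover:
\begin{enumerate}
\item[(a)] If $V_0>0$, then $\Rem_k$ is compact and satisfies \eqref{eq_asymp}.
\item[(b)] If $V_0<0$, then $\Rem_k\Rem_k^*-1\otimes E_{|V_0|}$ is compact.
\item[(c)] If $V_0=0$, then $\sigma_{\rm ess}(\Rem_k\Rem_k^*)\supset\sigma(\Gamma^0)$, with
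equality if $2k\notin\Z$ or if $V_j=o(|j|^{-1/2})$.
\end{enumerate}
\end{Theorem}

\begin{proof}
An orthogonal sum of compact operators whose norms tend to $0$ is compact. So
\eqref{eq_split} and Propositions \ref{prop_far} and \ref{prop_near} imply \eqref{eq_new}, and
also that
\begin{equation}\label{eq_RR}
\Rem_k\Rem_k^*-\bigoplus_t\Gamma_t\quad\hbox{is compact.}
\end{equation}

(a) Let $\Gamma':=\frac1\pi\int_0^\infty(\kappa+V_0)^{-2}E_\kappa\,\d\kappa$, which is
unitarily equivalent to $V_0^{-1}\Gamma^+$ by a dilation. By \eqref{eq_PVP} and dominated
convergence, $\|\gamma_t^{-1}\Gamma_t-P_t\otimes\Gamma'\|_1\to0$. So $\Rem_k$ is compact by
\eqref{eq_RR}, and Proposition \ref{prop_near} gives
$$
\Q_t\Q_t^*=\gamma_tP_t\otimes\Gamma'+Z_t,\qquad\|Z_t\|_1=o(\gamma_t).
$$
Write $\mathsf n(s,A)$ for the number of singular values of $A$ larger than $s$. We use Ky Fan's
theorem \cite[Sec.~II.2]{GK}: if $s^q\mathsf n(s,A)\to\alpha$ and $s^q\mathsf n(s,B)\to0$ as
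$s\searrow0$, then $s^q\mathsf n(s,A+B)\to\alpha$.

The number of $n$ with $\lambda_n\ge t_*$ and $\gamma_{\lambda_n}=c_V(2|n+k|)^{-1/2}>u$ is at
most $Cu^{-2}$ for all $u>0$, and is equivalent to $c_V^2u^{-2}$ as $u\searrow0$. Summing over
the eigenvalues of $\Gamma'$, we obtain by dominated convergence
$$
\lim_{s\searrow0}s^2\,\mathsf n\Big(s,\bigoplus_t\gamma_tP_t\otimes\Gamma'\Big)
=c_V^2\|\Gamma'\|_2^2.
$$
Next, let $t_1<t_2<\cdots$ be the thresholds in $[t_*,\infty)$, and take $\varepsilon>0$. Then
$\|Z_{t_\ell}\|_1\le\varepsilon\ell^{-1/2}$ for large $\ell$. Since
$\mathsf n(s,Z)\le\|Z\|_1/s$, and $\mathsf n(s,Z)=0$ if $\|Z\|_1\le s$, we get
$$
\mathsf n\Big(s,\bigoplus_tZ_t\Big)
\le\frac{C_\varepsilon}s+\sum_{\ell<\varepsilon^2/s^2}\frac{\varepsilon}{s\sqrt\ell}
\le\frac{C_\varepsilon}s+\frac{2\varepsilon^2}{s^2}.
$$
So this counting function is $o(s^{-2})$, and Ky Fan's theorem with $q=2$ applies to
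$\bigoplus_t\Q_t\Q_t^*$. In other words, $s^4\mathsf n(s,\sum_t\Q_t)\to c_V^2\|\Gamma'\|_2^2$.
By Proposition \ref{prop_far}, $s^4\mathsf n(s,\Q^{\rm far})\to0$. A second application, with
$q=4$, yields
$$
\lim_{s\searrow0}s^4\mathsf n(s,\Rem_k)=c_V^2V_0^{-2}\|\Gamma^+\|_2^2.
$$
In view of \eqref{eq_const}, this is \eqref{eq_asymp}.

(b) By \eqref{eq_PVP}, the Poisson kernels in $\Gamma_t$ concentrate at the point
$|V_0|\in\R_+$. Since $\kappa\mapsto E_\kappa$ is bounded and norm continuous, we get
$\|\Gamma_t-P_t\otimes E_{|V_0|}\|\to0$. As $1-\sum_tP_t$ has finite rank, the claim follows
from \eqref{eq_RR}.

(c) Set $b_t:=\gamma_t^{-1}P_tVP_t$. By a dilation, $\Gamma_t$ is unitarily equivalent to
$$
\frac1\pi\int_0^\infty\big((\kappa+b_t-1)^2+1\big)^{-1}\otimes E_\kappa\,\d\kappa.
$$
The norm distance from this operator to $P_t\otimes\Gamma^0$ tends to $0$ with $\|b_t\|$. By
\eqref{eq_PVP}, $\sum_t\gamma_t^2\|b_t\|^2\le\sum_j|V_j|^2<\infty$, whereas
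$\sum_t\gamma_t^2=\infty$. So $\|b_t\|\to0$ along a subsequence, and \eqref{eq_RR} gives the
inclusion. If $2k\notin\Z$ or $V_j=o(|j|^{-1/2})$, then $\|b_t\|\to0$ along the whole sequence,
which gives the equality.
\end{proof}

Since $\Rem_k=0$ for constant $V$, and since $\Gamma^0\ne0$, we obtain:

\begin{Corollary}\label{cor_compact}
Assume that $V\in\linf(\R;\R)$ is $2\pi$-periodic, and let $k\in[-1/2,1/2]$. Then $\Rem_k=0$
if and only if $V$ is constant. If $V$ is not constant, then $\Rem_k$ is compact if and only
if $\int_\T V(\theta)\,\d\theta>0$, and in this case $\Rem_k\in\Sp_q$ if and only if $q>4$.
\end{Corollary}

The remainder in the corresponding formula for $W_{k,+}=W_{k,-}S_k^*$ is $\Rem_kS_k^*$. So
Theorem \ref{thm_main}(a)-(c) and Corollary \ref{cor_compact} hold for it as well.

\section{Appendix}\label{sec_app}

We show here that a positive mean no longer gives compactness when the boundary has dimension
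$d\ge2$, a setting studied in \cite{Fra06}. Let $\mathcal L\subset\R^d$ be a lattice with dual
lattice $\mathcal L^*$, let $V\in\linf(\R^d/\mathcal L;\R)$, and let $k\in\R^d$. We define
$H^V_k$ as in Section \ref{sec_model}, with $\T$ replaced by $\R^d/\mathcal L$. The normalised
modes $e_m\propto\e^{im\cdot\theta}$, $m\in\mathcal L^*$, have thresholds $|m+k|^2$. The wave
operators exist (see point (iii) below), and we define $S_k:=W_{k,+}^*W_{k,-}$ and $\Rem_k$ by
\eqref{eq_Rem}.

\begin{Proposition}
If $d\ge2$, then $\Rem_k$ is compact if and only if $V$ is constant.
\end{Proposition}

\begin{proof}
For constant $V$, all the operators in \eqref{eq_Rem} act in the variable $x$ only and do not
depend on $d$, so $\Rem_k=0$. Assume now that $V$ is not constant.

(i) Choose a primitive vector $j\in\mathcal L^*$ such that $V_{nj}\ne0$ for some integer
$n\ne0$. Choose a unit vector $\omega\perp j$ with $\omega\cdot m\ne0$ for all
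$m\in\mathcal L^*\setminus\Z j$; this only excludes countably many proper subspaces of
$j^\bot$. Since $\R^d/\mathcal L^*$ is a compact group, there are $s_\ell\to\infty$ and
$\omega_\ell\in\mathcal L^*$ with $\omega_\ell-s_\ell\omega\to0$. Let $U_\ell$ be the
multiplication by $\e^{i\omega_\ell\cdot\theta}$, and set
$$
H_\ell:=U_\ell^*H^V_kU_\ell-|\omega_\ell+k|^2+|k|^2.
$$
This operator and its free counterpart $H^0_\ell$ have the same form as $H^V_k$ and $H^0_k$,
with thresholds $\lambda_m^\ell:=|m+k|^2+2\omega_\ell\cdot m$. One has
$\lambda_m^\ell\to|m+k|^2$ for $m\in\Z j$, and $|\lambda_m^\ell|\to\infty$ otherwise.

Let $E$ be the projection on the modes $m\in\Z j$. In its range, let $H_\infty$ be the operator
with thresholds $|m+k|^2$ and boundary coefficient $EVE$. If we identify $e_{nj}$ with
$e_n\in\h$, then $EVE$ is a bounded self-adjoint Laurent operator, namely the multiplication
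by the bounded, real, non-constant function $\sum_nV_{nj}\e^{in\theta}$. Also,
$|nj+k|^2=|j|^2(n+k')^2+{\rm const.}$ with $k'=k\cdot j/|j|^2$. So, up to a dilation in $x$, a
shift of $n$ and an increasing affine change of the energy, $H_\infty$ is one of the operators
of Section \ref{sec_model}. These transformations commute with $A_+$. Hence the associated
scattering operator $S_\infty$ is unitary, and the associated remainder $\Rem_\infty$ is nonzero
by Corollary \ref{cor_compact}.

(ii) For $|\im z|\ge L_0$, let $\kappa_m:=(\lambda_m^\ell-z)^{1/2}$ (principal branch),
$K_\ell e_m:=\kappa_me_m$ and $Y_\ell(z)e_m:=\kappa_m^{-1}e_m\otimes\e^{-\kappa_mx}$. Solving
the boundary condition gives the usual resolvent formula
$$
(H_\ell-z)^{-1}=(H^0_\ell-z)^{-1}-Y_\ell(z)\big(1+VK_\ell^{-1}\big)^{-1}VY_\ell(\bar z)^*.
$$
One has $\|VK_\ell^{-1}\|\le1/2$ and $\|Y_\ell(z)e_m\|^2\le|\kappa_m|^{-1}|\im z|^{-1}$. The
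operators $(H^0_\ell-z)^{-1}$, $K_\ell^{-1}$, $Y_\ell(z)$ and $Y_\ell(\bar z)^*$ are diagonal
in $m$ and uniformly bounded. They converge strongly to their analogues for $H_\infty$ on the
modes $m\in\Z j$, and to $0$ on the other modes. By the Neumann series,
$(H_\ell-z)^{-1}\to(H_\infty-z)^{-1}E$ strongly. By the Stone-Weierstrass theorem,
$f(H_\ell)E\to f(H_\infty)E$ strongly for all $f\in C_0(\R)$. Applying this to $f$ and to
$\e^{is(\cdot)}f$, we get $\e^{isH_\ell}E\to\e^{isH_\infty}E$ strongly for each $s\in\R$. The
same holds for the free operators.

(iii) Let $\chi\in C^\infty(\R_+)$ vanish near $0$ and be equal to $1$ on $[1,\infty)$. Let
$\varphi=e_m\otimes\eta$, where the cosine transform of $\eta$ belongs to
$C^\infty_{\rm c}(\R_+)$. Since $H_\ell\chi-\chi H^0_\ell=-\chi''-2\chi'\partial_x$, the norms
$$
\big\|(1-\chi)\e^{-isH^0_\ell}\varphi\big\|\qquad\hbox{and}\qquad
\big\|(H_\ell\chi-\chi H^0_\ell)\e^{-isH^0_\ell}\varphi\big\|
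$$
do not depend on $\ell$, and are $\O(s^{-2})$ by non-stationary phase. By Cook's method,
$\e^{isH_\ell}\e^{-isH^0_\ell}\varphi$ converges as $s\to\pm\infty$, uniformly in $\ell$. The
limit is $U_\ell^*W_{k,\pm}U_\ell\varphi$. Together with (ii), this shows that
$U_\ell^*W_{k,\pm}U_\ell E\to W_{\infty,\pm}E$ strongly. Hence
$EU_\ell^*S_kU_\ell E\to S_\infty E$ weakly. As $\|S_k\|\le1$ and $S_\infty$ is unitary, it
follows that $U_\ell^*S_kU_\ell E\to S_\infty E$ strongly. Therefore
$$
U_\ell^*\Rem_kU_\ell E\to\Rem_\infty E\ne0\quad\hbox{strongly.}
$$
Since $U_\ell\to0$ weakly, $\Rem_k$ cannot be compact.
\end{proof}

\end{document}
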